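# A SHORT SOLUTION OF THE UNCONDITIONAL BASIC SEQUENCE PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gowers and Maurey that there is a reflexive, hereditarily indecomposable Banach space, and hence a space with no unconditional basic sequence.

## §0. Introduction.

A sequence $(x_n)$ in a Banach space is *basic* if each vector of its closed linear span has a unique expansion $\sum a_nx_n$, and *unconditional* if, in addition, these expansions converge in every order. Every infinite-dimensional Banach space contains a basic sequence. Bessaga and Pełczyński [BP] asked in 1958 whether it must contain an unconditional one. Maurey and Rosenthal [MR] found a normalized weakly null sequence with no unconditional subsequence, and in 1991 Gowers and Maurey [GM] answered the question negatively, by combining the coding of [MR] with a space of Schlumprecht [S].

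As W. B. Johnson noticed, their example is *hereditarily indecomposable* (H.I.): no two of its infinite-dimensional closed subspaces form a topological direct sum. This excludes an unconditional basic sequence, whose odd and even terms would span two such subspaces. We shall prove their theorem in this strong form.

**Theorem.** *Over either the real or the complex scalars, there is an infinite-dimensional reflexive H.I. Banach space with a bimonotone basis. In particular, this space contains no unconditional basic sequence.*

The results on operators in [GM, §§4–5] use only the H.I. property, so they apply to our space as well.

The usual proof first finds $\ell_1$-averages, by a blocking argument going back to James [J2]. It then arranges them in rapidly increasing sequences, and its main task is to bound the norms of their sums from above. In [GM] this is done by an induction on intervals of fractional length, together with a study of submultiplicative hulls and concave envelopes; see also [M]. In later accounts, such as [ALT] and [AT], it is done by a "basic inequality", which transfers the problem to an auxiliary space where a second estimate is made. Other constructions give stronger conclusions with further tools: Schreier families and special convex combinations in [AM], and an entropy argument in [WZ].

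Our proof does not need this upper bound. Given successive vectors $x_i$, we choose an interval $I$ that maximizes
$$|I|^{-\alpha}\Big\|\sum_{i\in I}x_i\Big\|$$
for a suitable $\alpha<1$. Hölder's inequality then tells us which functionals can norm the sum over $I$, and that is all we need to know. This one observation replaces the construction of $\ell_1$-averages, the estimate for rapidly increasing sequences, and the variant of that estimate used for alternating sums. It also gives reflexivity. There is no auxiliary space, no analysis of the tree of a functional, and no condition relating the coding to the sizes of supports.

It is only this argument that we claim as new. The space is a minor variant of a standard one (compare [ALT, §2] and [AT]): a Tsirelson-type space [T] with the special functionals of [GM] and the lacunary even and odd weights of Argyros and Deliyanni [AD]. The plan of blocking twice to obtain asymptotic sets is Schlumprecht's, and the cancellation argument in §3 is that of [MR] and [GM]. The closest precedents we know for our Lemma 1 are [GM, Lemmas 1 and 5] and the short estimate for Schlumprecht's space in [WZ, Lemma 2.2]. The last two also cut a sum into intervals and use concavity, in order to prove a prescribed upper bound by induction.

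There are three further sections. The first contains the lemma on maximal intervals, and the second uses it to construct asymptotic sets. The third defines the space and proves the theorem. The only result we quote is James's criterion [J1] (see [LT, Theorem 1.b.5]): a Banach space with a shrinking, boundedly complete basis is reflexive.

## §1. Maximal intervals.

Let $c_{00}$ be the space of finitely supported scalar sequences, with unit vectors $e_1,e_2,\dots$. For an interval $E\subset\mathbb N$, we write $Ex$ for the restriction of $x$ to $E$. The smallest interval containing the support of $x$ is denoted by $\operatorname{ran}(x)$. Non-zero vectors are *successive*, written $x_1<x_2<\cdots$, if each support ends before the next begins. An infinite sequence of successive vectors is a *block basis*, and its linear span is a *block subspace*. Given vectors $x_i$ and a finite set $I$ of indices, we put $x_I=\sum_{i\in I}x_i$.

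We fix the integers
$$n_0=3,\qquad m_j=n_{j-1}^3,\qquad n_j=n_{j-1}^{\,m_j}\qquad(j\ge1).$$
Both sequences increase, and for every $j\ge1$ we have
$$m_j\ge27,\qquad m_j\ge2n_{j-1},\qquad n_j\ge2^{m_j}\ge m_j^3,\qquad 3/m_{j+1}\le n_j^{-2}.\tag{1}$$

In this section and the next we consider any norm on $c_{00}$ of the form
$$\|x\|=\sup_{j\ge0}\|x\|_j,$$
where $\|\cdot\|_0$ is the supremum norm, the other $\|\cdot\|_j$ are seminorms, and the following conditions hold.

(i) $\|Ex\|\le\|x\|$ for every $x$ and every interval $E$.

(ii) For each $x$, we have $\|x\|_j\to0$ as $j\to\infty$.

(iii) For $j\ge1$, we have $\|x\|_j\le m_j^{-1}\sup\sum_{p=1}^{n_j}\|E_px\|$, the supremum being over disjoint intervals $E_1,\dots,E_{n_j}$.

(iv) If $j\ge2$ is even and $x_1<\dots<x_{n_j}$ have norm at least $1$, then $\|x_1+\dots+x_{n_j}\|\ge n_j/m_j^2$.

Everything will rest on the following lemma.

**Lemma 1.** *Let $j\ge1$, let $x_1<\dots<x_{n_j}$ have norm at most $1$, and suppose that $\|x_1+\dots+x_{n_j}\|\ge n_j/m_j^2$. Then there is an interval $I\subset\{1,\dots,n_j\}$ such that*
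$$\|x_I\|\ge m_j\qquad\text{and}\qquad\|x_I\|_l\le\frac3{m_l}\|x_I\|\quad(1\le l<j).$$

**Proof.** Put $N=n_{j-1}$ and define $\alpha\in(0,1)$ by $N^{1-\alpha}=2$. Choose a non-empty interval $I$ for which $\rho=\|x_I\|/|I|^\alpha$ is as large as possible. Comparison with the whole of $\{1,\dots,n_j\}$ gives
$$\|x_I\|\ge\rho\ge n_j^{1-\alpha}/m_j^2=2^{m_j}/m_j^2\ge m_j\ge2N.$$

Now let $E_1,\dots,E_r$ be disjoint intervals, with $r\le N$. Let $I_p$ be the set of $i\in I$ for which $x_i$ is supported in $E_p$. The sets $I_p$ are disjoint intervals. The vector $E_px_I$ is the sum of $x_{I_p}$ and at most two vectors of the form $E_px_i$, each of norm at most $1$ by (i). By the maximality of $\rho$ and Hölder's inequality,
$$\sum_{p=1}^r\|E_px_I\|\le\rho\sum_{p=1}^r|I_p|^\alpha+2N\le\rho N^{1-\alpha}|I|^\alpha+2N=2\|x_I\|+2N\le3\|x_I\|.$$
Since $n_l\le N$ when $l<j$, the result follows from (iii). $\square$

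## §2. Asymptotic sets.

For $j\ge1$, let us call a non-zero vector $x$ *$j$-pure* if
$$\|x\|_j=\|x\|\qquad\text{and}\qquad\|x\|_l\le\frac{3}{m_{\min(j,l)}}\|x\|\quad(l\ge1,\ l\ne j).$$
We shall show that for even $j$ the set of $j$-pure vectors is *asymptotic*, by which we mean that it meets every block subspace.

Lemma 1 deals with the indices below $j$. For those above $j$ we use a weak substitute for rapidly increasing sequences. We say that vectors $x_1<\dots<x_{n_j}$ of norm at most $1$ are *$j$-separated* if, for each $l>j$, there is at most one $i$ with $\|x_i\|_l>1/n_j$.

**Lemma 2.** *Let $x_1<\dots<x_{n_j}$ be $j$-separated, and suppose that $\|x_1+\dots+x_{n_j}\|\ge n_j/m_j^2$. Then there is an interval $I$ such that $x_I$ is $j$-pure and $\|x_I\|\ge m_j$.*

**Proof.** Take $I$ from Lemma 1. If $l>j$, then separation and the triangle inequality give $\|x_I\|_l\le2\le2\|x_I\|/m_j$. So the required inequalities hold for all $l\ge1$ other than $j$. We also have $\|x_I\|_0\le1\le\|x_I\|/m_j$. Thus $\|x_I\|_l\le\|x_I\|/9$ for every $l\ne j$, which forces $\|x_I\|_j=\|x_I\|$. $\square$

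Separated sequences are themselves supplied by Lemma 1. The last assertion of the next lemma is needed only for reflexivity.

**Lemma 3.** *Let $(v_k)$ be a normalized block basis and let $j\ge1$. Then there are $j$-separated vectors $x_1<\dots<x_{n_j}$, each of the form $v_J/\|v_J\|$ for an interval $J$. Moreover, they may be chosen with $\|x_i\|_j\le3/m_j$ for every $i$.*

**Proof.** Suppose that $x_s$ has been chosen for all $s<i$. By (ii), there is an even $h>j$ such that
$$\|x_s\|_l\le1/n_j\qquad(s<i,\ l\ge h).$$
Take $n_h$ consecutive terms of $(v_k)$ lying after the vectors already chosen. By (iv), Lemma 1 applies to them with $h$ in place of $j$. It gives a vector $x_i=v_J/\|v_J\|$ with $\|x_i\|_l\le3/m_l$ for $1\le l<h$. In particular $\|x_i\|_j\le3/m_j$, and by (1),
$$\|x_i\|_l\le1/n_j\qquad(j<l<h).$$
The two displayed inequalities show that, for $s<i$ and $l>j$, the numbers $\|x_s\|_l$ and $\|x_i\|_l$ cannot both exceed $1/n_j$. $\square$

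**Corollary 4.** *If $j\ge2$ is even, then every block subspace contains $j$-pure vectors supported beyond any given integer.*

**Proof.** Normalize the block basis and apply Lemma 3 to a tail of it. By (iv), the resulting unit vectors satisfy the hypotheses of Lemma 2. $\square$

## §3. A hereditarily indecomposable space.

Let $\mathbf Q$ be the countable set of elements of $c_{00}$ whose coordinates have rational real and imaginary parts. We regard these as functionals, by $f(x)=\sum_kf(k)x(k)$. There are countably many tuples $(j;f_1,\dots,f_r)$ with $j$ odd, $r\ge0$ and $f_i\in\mathbf Q$. We can therefore fix an injection $\sigma$ from these tuples to the even integers such that
$$\sigma(j;f_1,\dots,f_r)>j.$$

We now define sets $W_0,W_1,\dots\subset\mathbf Q$, with union $W$. The letter $\lambda$ will denote any scalar with $\lambda^4=1$, so that $\lambda=\pm1$ in the real case. Let $W_0$ consist of $0$ and the functionals $\lambda e_k$. Let $W_1,W_2,\dots$ be the smallest sets that contain $0$ and obey the following rule.

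> Call a sequence $f_1<\dots<f_{n_j}$ in $W$ *$j$-admissible* if either $j$ is even, or $j$ is odd and $f_i\in W_{\sigma(j;f_1,\dots,f_{i-1})}$ for every $i$. For each such sequence, each $\lambda$ and each interval $E$, the functional $\lambda m_j^{-1}E(f_1+\dots+f_{n_j})$ belongs to $W_j$.

These sets are obtained by applying the rule repeatedly, so every non-zero element of $W_j$, for $j\ge1$, has the form just displayed. It does not matter if a functional belongs to several of the sets. Put
$$\|x\|_j=\sup_{f\in W_j}|f(x)|,\qquad\|x\|=\sup_{j\ge0}\|x\|_j,$$
and let $X$ be the completion of $c_{00}$ in this norm.

Let us check the conditions of §1. All coordinates of elements of $W$ have modulus at most $1$, since the rule preserves this property. Hence the norm is finite, and $\|x\|_j\le m_j^{-1}\sum_k|x(k)|$ for $j\ge1$, which gives (ii). Each $W_j$ is closed under restriction to intervals. This gives (i), and shows that $(e_k)$ is a bimonotone basis of $X$. Condition (iii) follows on taking $E_p=\operatorname{ran}(f_p)$. For (iv), choose $f_i\in W$ with $|f_i(x_i)|\ge3/4$. After restricting $f_i$ to $\operatorname{ran}(x_i)$ and multiplying it by a suitable $\lambda$, we have $\operatorname{Re}f_i(x_i)\ge1/2$. The functional $m_j^{-1}\sum f_i$ then shows that $\|\sum x_i\|\ge n_j/(2m_j)\ge n_j/m_j^2$.

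The next lemma is the H.I. property for block subspaces.

**Lemma 5.** *Let $Y$ and $Z$ be block subspaces of $X$ and let $j$ be odd. Then there are $y\in Y$ and $z\in Z$ with $\|y-z\|<(2/m_j)\|y+z\|$.*

**Proof.** Put $n=n_j$. We choose vectors $z_1<\dots<z_n$ and functionals $f_1<\dots<f_n$ as follows. At stage $i$, let $w_i=\sigma(j;f_1,\dots,f_{i-1})$. By Corollary 4 there is a $w_i$-pure unit vector $v$ lying after the vectors already chosen, which belongs to $Y$ if $i$ is odd and to $Z$ if $i$ is even. Since $\|v\|_{w_i}=1$, some $f_i\in W_{w_i}$ supported in $\operatorname{ran}(v)$ satisfies $|f_i(v)|\ge1/2$. Set $z_i=v/(2f_i(v))$. Then $z_i$ is $w_i$-pure, $\|z_i\|\le1$ and $f_i(z_i)=1/2$.

Let $y$ and $z$ be the sums of the $z_i$ over odd and even $i$ respectively. The sequence $(f_i)$ is $j$-admissible, so
$$\|y+z\|\ge m_j^{-1}\sum_{i=1}^nf_i(z_i)=\frac n{2m_j}.$$
It is therefore enough to prove that the vectors $u_i=(-1)^{i-1}z_i$ satisfy $\|u_1+\dots+u_n\|<n/m_j^2$.

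Since $w_i>j$, purity and (1) give
$$\|z_i\|_l\le3/m_{j+1}\le n^{-2}\qquad(l>j,\ l\ne w_i).\tag{2}$$
The $w_i$ are distinct, so $u_1,\dots,u_n$ are $j$-separated. If their sum had norm at least $n/m_j^2$, then Lemma 2 would provide an interval $I$ with $\|u_I\|_j\ge m_j\ge27$. We shall finish the proof by showing that $\|u_I\|_j\le3$ for every interval $I$.

Let $(g_p)$ be any $j$-admissible sequence, let $g=m_j^{-1}\sum g_p$, and let $J\subset\{1,\dots,n\}$ be an interval. Then
$$m_j\,g(u_J)=\sum_{p=1}^n\sum_{i\in J}(-1)^{i-1}g_p(z_i).$$
Here $g_p\in W_{l_p}$, where $l_p=\sigma(j;g_1,\dots,g_{p-1})>j$. Let $t\le n$ be the largest index such that $g_s=f_s$ for all $s<t$. As $\sigma$ is injective, $l_p=w_i$ holds exactly when $p=i\le t$. The terms of the double sum are thus of three kinds.

- Those with $l_p\ne w_i$ have modulus at most $n^{-2}$ by (2), so together they contribute at most $1$.
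- Those with $p=i<t$ equal $(-1)^{i-1}/2$. Since $i$ runs over an interval, their sum has modulus at most $1/2$.
- The term with $p=i=t$, if present, has modulus at most $1$.

Hence $|g(u_J)|\le5/(2m_j)\le1$.

Finally, every non-zero element of $W_j$ is $\lambda Eg$ for some such $g$. The vector $Eu_I$ is the sum of some $u_J$ and at most two vectors of norm at most $1$. Since $g\in W$, it follows that $|\lambda Eg(u_I)|=|g(Eu_I)|\le3$, as required. $\square$

We can now prove that $X$ is H.I., by the usual perturbation argument. Suppose that infinite-dimensional closed subspaces $Y$ and $Z$ form a topological direct sum. Then there is $c\in(0,1]$ such that
$$\|y-z\|\ge c(\|y\|+\|z\|)\qquad(y\in Y,\ z\in Z).$$
The subspace $Y$ contains unit vectors that vanish on any given finite set of coordinates. By truncating and normalizing such vectors, we obtain a normalized block basis $(v_k)$ and vectors $y_k\in Y$ with $\sum\|v_k-y_k\|\le c/4$. Let $Y'$ be the span of $(v_k)$. If $y'=\sum a_kv_k\in Y'$, then $|a_k|\le\|y'\|$ by (i), so $y'$ is within $(c/4)\|y'\|$ of a vector of $Y$. Construct $Z'$ from $Z$ in the same way. For all $y'\in Y'$ and $z'\in Z'$ we then have
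$$\|y'-z'\|\ge\Big(c\Big(1-\frac c4\Big)-\frac c4\Big)(\|y'\|+\|z'\|)\ge\frac c2\|y'+z'\|.$$
This contradicts Lemma 5 when $m_j>4/c$. So $X$ is H.I., and contains no unconditional basic sequence.

It remains to prove that $X$ is reflexive. Suppose first that a series $\sum a_ke_k$ diverges although its partial sums are bounded by $M$. By (i), for some $\epsilon>0$ the series can be cut into infinitely many consecutive blocks of norm at least $\epsilon$. Applying (iv) to the first $n_j$ blocks, we get $M\ge\epsilon n_j/m_j^2\ge\epsilon m_j$ for every even $j$, which is absurd. Thus the basis is boundedly complete.

Suppose next that the basis is not shrinking. Then there are $\phi\in X^*$ of norm $1$, a number $\epsilon>0$ and a normalized block basis $(v_k)$ such that $\phi(v_k)$ is real and at least $\epsilon$ for all $k$. Choose an even $j$ with $m_j>3/\epsilon$, and take $x_1,\dots,x_{n_j}$ from Lemma 3. Each $x_i$ has the form $v_J/\|v_J\|$, and $\|v_J\|\le|J|$, so $\phi(x_i)\ge\epsilon$. By (iv) and Lemma 2, some $x_I$ is $j$-pure. But then
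$$\epsilon|I|\le\phi(x_I)\le\|x_I\|=\|x_I\|_j\le\sum_{i\in I}\|x_i\|_j\le\frac{3|I|}{m_j},$$
contrary to the choice of $j$. The basis is therefore shrinking, and $X$ is reflexive by James's criterion. This completes the proof of the theorem. $\square$
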